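\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\N}{\mathbb{N}}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\Make}{\operatorname{Make}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{Computable categoricity of Banach spaces up to isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study computable categoricity of Banach spaces with respect to linear homeomorphisms. We show that an infinite-dimensional space is not computably categorical in this sense if it is reflexive, contains $c_0$, or contains a complemented copy of $\ell^1$. So among reflexive spaces, Banach lattices, C*-algebras, and subspaces of $L^1$, the computably categorical spaces are exactly the finite-dimensional ones. An infinite-dimensional computable reflexive space has infinitely many almost isometric computable copies, no two of which are computably isomorphic.
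\end{abstract}
\maketitle

\section{Introduction}

Since the work of Fr\"ohlich and Shepherdson \cite{FS} and of Mal'cev \cite{Malcev}, a basic question of effective mathematics has been which structures determine their own notion of computability. Such structures are called computably categorical. For Banach spaces the question has been studied up to linear isometry. Pour-El and Richards showed that Hilbert space is computably categorical and that $\ell^1$ is not \cite{PER}. Clanin, McNicholl, and Stull showed that $L^p[0,1]$ is computably categorical for every computable $p\geq 1$, and they named the classification of the computably categorical Banach spaces as a long-term goal of the subject \cite{CMS}.

Banach space theory has a second notion of equivalence, namely linear homeomorphism, which we call \emph{isomorphism}. It suits this question well: a computable isomorphism, isometric or not, matches up the computable vectors, sequences, and operators of two presentations. We say that $X$ is \emph{computably categorical up to isomorphism} if some space isomorphic to $X$ has a computable presentation, and any two such presentations are computably isomorphic. Compared with the isometric notion, this allows more maps but also more copies. Finite-dimensional spaces clearly have the property. Our main theorem is the following.

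\begin{theorem}\label{thm:main}
Let $X$ be an infinite-dimensional real or complex Banach space. Suppose $X$ is reflexive, or has a subspace isomorphic to $c_0$, or has a complemented subspace isomorphic to $\ell^1$. Then $X$ is not computably categorical up to isomorphism.
\end{theorem}

This gives a complete classification in several of the principal classes of Banach spaces.

\begin{corollary}\label{cor:classes}
Let $X$ be a reflexive space, a Banach lattice, a space with an unconditional basis, a C*-algebra, or a closed subspace of $L^1[0,1]$. Then $X$ is computably categorical up to isomorphism if and only if it is finite-dimensional.
\end{corollary}

For reflexive spaces we prove more.

\begin{theorem}\label{thm:dimension}
Let $X$ be an infinite-dimensional reflexive space with a computable presentation, and let $\epsilon>0$. There are infinitely many computable presentations of spaces $(1+\epsilon)$-isomorphic to $X$, no two of which are computably isomorphic.
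\end{theorem}

So the uniqueness theorems for Hilbert space and for $L^p[0,1]$, $1<p<\infty$, fail under arbitrarily small perturbations of the norm, even when arbitrary isomorphisms are allowed.

The isometric arguments rest on descriptions of the isometry group. Nothing comparable is known about the automorphisms of a general reflexive space, and the space need not have a basis or any nontrivial projection. We use spectral theory instead. A proposed isomorphism has approximate eigenvectors, and we build a copy in which their eigenvalues are driven past the norm of that isomorphism.

Section \ref{sec:background} gives background, and Section \ref{sec:overview} reduces Theorem \ref{thm:main} to three statements. Section \ref{sec:classical} contains the classical lemmas and Section \ref{sec:computable} the constructions. Section \ref{sec:relative} proves Theorem \ref{thm:dimension} and treats relative categoricity. Section \ref{sec:conclusion} describes the spaces that remain.

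\section{Background and preliminaries}\label{sec:background}

\subsection{Classical world}

The scalars are complex unless we say otherwise. Only the reflexive case needs changes for real scalars; these are given in Subsection \ref{subsec:real}. We write $\phi\otimes w$ for the operator $z\mapsto\phi(z)w$, and $a^+$ for $\max\{a,0\}$. A sequence of nonzero vectors $(y_j)$ is \emph{monotone basic} if $\|\sum_{j\leq n}c_jy_j\|$ is nondecreasing in $n$ for all scalars $c_j$. In that case
\begin{equation}\label{eq:coef}
|c_k|\norm{y_k}\leq 2\Big\|\sum_{j\leq n}c_jy_j\Big\|\qquad(k\leq n).
\end{equation}

We use the following standard facts; see \cite{AK} for (F1) and (F2).

\begin{enumerate}
\item[(F1)] In a reflexive space every bounded basic sequence is weakly null, and no subspace is isomorphic to $c_0$.
\item[(F2)] Every copy of $c_0$ in a separable space is complemented (Sobczyk).
\item[(F3)] Let $U$ be a bounded operator on an infinite-dimensional space. Its essential spectrum $\sigma_e(U)=\{\lambda: U-\lambda\text{ is not Fredholm}\}$ is compact and nonempty, and it omits $0$ if $U$ is invertible. If $\lambda\in\sigma_e(U)$ has maximal modulus, then $U-\lambda$ is not bounded below on any closed subspace of finite codimension.
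\end{enumerate}
For the last assertion, note that otherwise $U-\lambda$ would be semi-Fredholm and a limit of Fredholm operators. It would then be Fredholm, by the stability of the index \cite[Chapter IV]{Kato}. Over the reals, $\sigma_e$ refers to the complexification.

\subsection{Computable world}

We follow \cite{CMS}. A \emph{presentation} of a Banach space is a sequence with dense linear span. Its \emph{rational vectors} are the finite combinations of the sequence with coefficients in $\mathbb{Q}(i)$, or in $\mathbb{Q}$ in the real case. The presentation is \emph{computable} if the norm is computable on the rational vectors. A bounded operator is computable if it maps the distinguished sequence to a computable sequence. The inverse of a computable isomorphism is computable, since one can search for approximate preimages.

Every computable presentation of an infinite-dimensional space contains a computable linearly independent sequence with dense span \cite{PER}. In a finite-dimensional space with a computable norm, the norms of rational operators and functionals are computable, as are maxima of computable functions over the unit ball and the dual ball.

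Earlier work on categoricity concerns isometries. Besides the results above, $\ell^p$ is not computably categorical for $p\neq2$ \cite{McN}, neither is $C[0,1]$ \cite{MN}, and the classification of the computably categorical $L^p$ spaces was completed in \cite{BM}. Their computable presentability is classified in \cite{XZ}. Categoricity of Polish spaces up to homeomorphism was introduced in \cite{BHM}. The negative results just listed exclude computable isometries only. We know of no earlier published result that excludes all computable isomorphisms between two copies of a Banach space.

\section{Overview of the proof of Theorem \ref{thm:main}}\label{sec:overview}

The proof consists of the following three theorems. We write $\oplus_1$ for a direct sum in which the norms are added.

\begin{theorem}\label{thm:reflexive}
Let $X$ be a computable presentation of an infinite-dimensional reflexive space, and let $\epsilon>0$. There are a computable presentation $Y$ and an isomorphism $f:Y\to X$ with $\norm{f}\norm{f^{-1}}\leq1+\epsilon$ such that $\sigma_e(Tf^{-1})=\{0\}$ for every computable bounded operator $T:Y\to X$.
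\end{theorem}

\begin{theorem}\label{thm:absorb}
Suppose $X$ is computably categorical up to isomorphism and is isomorphic to $X\oplus\ell^1$ or to $X\oplus c_0$. Then $X$ is isomorphic to $X_1\oplus_1W$, where $X_1$ has a computable presentation and $W$ is $L^1[0,1]$ or $C(2^\N)$.
\end{theorem}

\begin{theorem}\label{thm:octa}
No space $X_1\oplus_1W$ of this form is computably categorical up to isomorphism.
\end{theorem}

By (F3), no operator $T$ as in Theorem \ref{thm:reflexive} is an isomorphism. This settles the reflexive case of Theorem \ref{thm:main}. In the other two cases, (F2) shows that $X$ is isomorphic to $X\oplus c_0$ or to $X\oplus\ell^1$, and Theorems \ref{thm:absorb} and \ref{thm:octa} apply.

Corollary \ref{cor:classes} follows because each infinite-dimensional space it lists satisfies the hypothesis of Theorem \ref{thm:main}. For lattices, and hence for unconditional bases, see \cite[Sections 2.3 and 2.4]{Meyer}. For subspaces of $L^1$ see \cite{KaPe}. An infinite-dimensional C*-algebra has an infinite-dimensional commutative C*-subalgebra, so it contains $c_0$.

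Here is the idea behind Theorem \ref{thm:reflexive}. We define $Y$ one dimension at a time, together with a provisional identification with $X$, which we may revise by operators of rank one. The norm on each finite piece is fixed once and for all, so the revisions that affect any one piece must have a small sum. The sum of all revisions may nevertheless be large. This is the phenomenon behind the unboundedness of triangular truncation \cite{KwPe}.

We wait for $T$ to reveal approximate eigenvectors. We then repeatedly combine eigenvectors with equal eigenvalues and revise the identification so as to enlarge the eigenvalue. Reflexivity guarantees that this process reaches any prescribed gain in finitely many steps.

\section{Classical world}\label{sec:classical}

The first lemma is a form of Mazur's theorem on convex combinations in which each weight is chosen before the corresponding subspace is known.

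\begin{lemma}\label{lm:weights}
Let $Y$ be reflexive and $\beta,\eta>0$. Let $E_1,E_2,\ldots$ be finite-dimensional subspaces such that every choice of unit vectors, one from each nonzero $E_j$, is monotone basic. Given positive numbers $\epsilon_j$, put
\begin{equation}\label{eq:m}
m_k=\max_{\norm{\xi}\leq1}\ \sum_{j<k}\epsilon_j\big(\norm{\xi|_{E_j}}-\eta\big)^+,
\end{equation}
where $\xi$ ranges over $Y^*$. If $m_k<\beta$ and $\epsilon_k\geq(\beta-m_k)/4$ for all $k$, then $\sum_k\epsilon_k=\infty$.
\end{lemma}

\begin{proof}
Suppose the sum is finite. Then $h(\xi)=\sum_j\epsilon_j(\|\xi|_{E_j}\|-\eta)^+$ is weak* continuous on the dual ball, so it attains its maximum at some $\xi_0$. By (F1), $\|\xi_0|_{E_j}\|\to0$. So only finitely many terms of $h(\xi_0)$ are nonzero, and $h(\xi_0)\leq m_k<\beta$ for some $k$. But $m_j\leq h(\xi_0)$ for all $j$. Hence $\epsilon_j\geq(\beta-h(\xi_0))/4$ for all $j$, a contradiction.
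\end{proof}

\begin{lemma}\label{lm:spread}
Let $(y_j)$ be a monotone basic sequence in a reflexive space with $\frac12\leq\norm{y_j}\leq1$. Then the finite sums $\sum_{j\leq n}\pm y_j$ are unbounded.
\end{lemma}

\begin{proof}
Otherwise $\|\sum c_jy_j\|\leq C\max|c_j|$ for some $C$, by convexity. With \eqref{eq:coef}, this shows that $(y_j)$ spans a copy of $c_0$, contrary to (F1).
\end{proof}

The next lemma multiplies a vector by $1+\epsilon$ using one term of size $M\epsilon$ and one of size $\epsilon/M$. In the construction, Lemma \ref{lm:weights} controls the first kind of term, and the second kind is small enough for the triangle inequality.

\begin{lemma}\label{lm:merge}
Suppose $\phi(v)=\psi(w)=1$ and $\phi(w)=\psi(v)=0$. For $M,\epsilon>0$ put
\[
B=M\epsilon\,\psi\otimes v,\qquad B'=\frac{\epsilon}{M(1+\epsilon)}\,\phi\otimes w,\qquad y=v+\frac wM.
\]
Then $(I+B')(I+B)y=(1+\epsilon)y$.
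\end{lemma}

\begin{proof}
We have $(I+B)y=(1+\epsilon)v+w/M$, and $B'$ maps this vector to $\epsilon w/M$.
\end{proof}

The last lemma records a known property of these norms, a form of octahedrality \cite{Godefroy}.

\begin{lemma}\label{lm:octa}
Let $X=X_1\oplus_1W$, where $W$ is $L^1[0,1]$ or $C(2^\N)$. For every $z\in X$, every $\epsilon>0$, and every closed subspace $F$ of finite codimension, there is a unit vector $w\in F$ with $\norm{z+\epsilon w}>\norm{z}+\epsilon/2$.
\end{lemma}

\begin{proof}
We may assume $X=W$. In $L^1$, choose a set of positive measure on which the integral of $|z|$ is less than $\epsilon/4$. In $C(2^\N)$, choose a nonempty clopen set on which $|z|>\norm z-\epsilon/2$. The functions supported on the chosen set form an infinite-dimensional space, so $F$ contains one of norm $1$. In $L^1$ this function works. In $C(2^\N)$, multiply it by a unimodular scalar so that it has the argument of $z$ at a point where its modulus is $1$.
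\end{proof}

\section{Computable world}\label{sec:computable}

\subsection{Building a copy}\label{subsec:copy}

Fix a computable presentation of an infinite-dimensional space $X$, a computable linearly independent sequence $(x_k)$ with dense span, and a rational $\delta\in(0,\frac1{10}]$. Let $V$ be the space of finitely supported scalar sequences. Let $\mathbf e_k$ be its unit vectors, and let $V_s$ be the span of $\mathbf e_0,\ldots,\mathbf e_s$.

At stage $s$ we have a rational linear bijection $f_s$ of $V_s$ onto the span of $x_0,\ldots,x_s$. We put $|y|_s=\norm{f_sy}$. We also have a finite set $\Xi_s$ of rational functionals on $V_s$. Each of them is extended at every later stage and keeps its name, so $\Xi_s\subseteq\Xi_{s+1}$. Put
\[
N(y)=\max_{\xi\in\Xi_s}|\xi(y)|\qquad(y\in V_s).
\]
Lemma \ref{lm:copy} will show that $N(y)$ does not depend on $s$. Norms of operators and functionals on $V_s$ refer to $N$ unless we say otherwise.

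After $f_s$ and $\Xi_s$ are defined, we may make a \emph{move}. A move consists of a rational operator $B_s$ on $V_s$ and a number $u_s<s$, its \emph{base}, such that $B_s$ vanishes on $V_{u_s}$. The \emph{interval} of the move is $(u_s,s]$. If no move is made, then $B_s=0$. We define
\[
f_0\mathbf e_0=x_0,\qquad f_{s+1}=f_s(I+B_s)^{-1}\text{ on }V_s,\qquad f_{s+1}\mathbf e_{s+1}=x_{s+1}.
\]
The moves must obey three rules, for every $r$.
\begin{enumerate}
\item[(R1)] Any two intervals are nested or disjoint, and only finitely many contain $r$.
\item[(R2)] If $|\xi|\leq N$, then $\sum_{u_s<r\leq s}\norm{\xi B_s}\leq\delta/2$.
\item[(R3)] If $\xi\in\Xi_r$, then $\sum_{s\geq r}\norm{\xi B_s}\leq\delta/2$.
\end{enumerate}
Rule (R2) with $r=s$ gives $\norm{B_s}\leq\delta/2$, so $I+B_s$ is invertible.

\begin{lemma}\label{lm:copy}
The sets $\Xi_s$ can be chosen effectively so that, as long as the rules are obeyed, $N(y)$ does not depend on $s$ and
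\begin{equation}\label{eq:equiv}
|y|_s\leq N(y)\leq(1+9\delta)|y|_s\qquad(y\in V_s).
\end{equation}
Suppose the moves are computable and always obey the rules. Then $(\mathbf e_k)$ is a computable presentation of the completion $Y$ of $(V,N)$. For each $y\in V$ the sequence $f_sy$ is eventually constant, and the limit extends to an isomorphism $f:Y\to X$ with $\norm{fy}\leq N(y)\leq(1+9\delta)\norm{fy}$.
\end{lemma}

\begin{proof}
We proceed by induction on $s$, noting that $1+9\delta<2$. We first show that old vectors are displaced only slightly:
\begin{equation}\label{eq:displace}
\norm{f_{s+1}z-f_rz}\leq4\delta|z|_r\qquad(r\leq s,\ z\in V_r).
\end{equation}
Put $z_r=z$ and $z_{k+1}=(I+B_k)z_k$, so that $f_kz_k=f_rz$.

We claim that $B_kz_k=0$ unless $u_k<r$. Suppose $u_k\geq r$, and let $k'<k$ be the last stage at which the vector changed. If there is none, then $z_k\in V_r$ and we are done. By induction $u_{k'}<r\leq u_k$. So (R1) gives $k'\leq u_k$, and $z_k\in V_{k'}\subseteq V_{u_k}$. This proves the claim.

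Now (R2) gives, by induction on $k$, that $N(z_k-z)\leq(\delta/2)\cdot2N(z)=\delta N(z)$. Hence
\[
\norm{f_{s+1}z-f_rz}=\big|(I+B_s)^{-1}(z-z_{s+1})\big|_s\leq2\delta N(z)\leq4\delta|z|_r,
\]
which is \eqref{eq:displace}.

Next, for $y\in V_s$ define
\[
p_s(y)=\inf\Big\{\Big\|\sum_{r\leq s}f_ry_r\Big\|+4\delta\sum_{r\leq s}|y_r|_r\ :\ y_r\in V_r,\ \sum_{r\leq s}y_r=y\Big\}.
\]
Then $p_{s+1}\leq p_s$ on $V_s$. The trivial decomposition and \eqref{eq:displace} give
\[
|y|_s\leq p_s(y)\leq(1+4\delta)|y|_s.
\]
The norm $p_s$ is computable, since the infimum may be taken over a bounded finite-dimensional set.

Put $c_s=1+2^{-s}\delta$. To form $\Xi_s$, first extend each member of $\Xi_{s-1}$ to a rational functional on $V_s$, increasing its norm with respect to $|\cdot|_s$ by less than $2^{-s}\delta$. Such an extension exists by the Hahn--Banach theorem and can be found by search (compare \cite{MNS}). Then add finitely many rational functionals whose maximum modulus lies between $c_{s+1}p_s$ and $c_sp_s$. These too can be found by search.

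On $V_s$, the functionals added at stage $s+1$ are bounded by $c_{s+1}p_{s+1}\leq c_{s+1}p_s\leq N$. So they do not change $N$ there. Also $N\geq p_s\geq|\cdot|_s$.

For the upper bound, consider a functional $\xi$ added at stage $r$. Its norm with respect to $|\cdot|_r$ is at most $(1+\delta)(1+4\delta)$. On $V_s$, its norm with respect to $|\cdot|_{s+1}$ equals that of $\xi(I+B_s)$ with respect to $|\cdot|_s$. So the move at stage $s$ increases it by at most $2\norm{\xi B_s}$. By (R3) all moves together add at most $\delta$, and all extensions add at most $\delta$. The total is less than $1+9\delta$, which proves \eqref{eq:equiv}.

Finally, by (R1), $B_s$ vanishes on $V_r$ for all large $s$. So $f_sy$ is eventually constant, and $f$ is an isomorphic embedding. By \eqref{eq:displace}, every unit vector in the span of the $x_k$ is within $4\delta<1$ of the range of $f$. So $f$ is onto, by Riesz's lemma.
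\end{proof}

Let $F_t=\{y\in V:\xi(y)=0\text{ for all }\xi\in\Xi_t\}$. These subspaces decrease with $t$. The rational vectors of $F_t$ are dense in a closed subspace of $Y$ of finite codimension. Since $\Xi_t$ determines $N$ on $V_t$,
\begin{equation}\label{eq:monotone}
N(z)\leq N(z+y)\quad\text{and}\quad N(y)\leq2N(z+y)\qquad(z\in V_t,\ y\in F_t).
\end{equation}
So for a nonzero rational $y\in F_t\cap V_s$ we can find a rational functional $\phi$ on $V_s$ with
\begin{equation}\label{eq:functional}
\phi(y)=1,\qquad\phi|_{V_t}=0,\qquad\norm{\phi}<3/N(y).
\end{equation}
If also $y\in V_{t'}$ and $w\in F_{t'}\cap V_s$ is rational, where $t\leq t'$, then by \eqref{eq:monotone} we can require $\phi(w)=0$ as well.

\subsection{The priority scheme}\label{subsec:priority}

Both constructions use finite injury. The requirements are numbered $n=0,1,\ldots$. Requirement $n$ starts at stage $n$ and has the \emph{allowance} $\delta_n=2^{-n-2}\delta$. An \emph{action} is a finite run of moves at consecutive stages. At each stage not occupied by an action, the least requirement that is ready begins one. When that action ends, all requirements with larger numbers start afresh.

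The \emph{marks} of requirement $n$ are stage $n$ and the later stages at which an action of some requirement $n'\leq n$ ends. Its \emph{periods} are the intervals $(t,t']$ between consecutive marks; the last may be infinite. So the requirement acts at most once in a period, at the end. It uses as bases only its marks since its latest start.

Each requirement will contribute at most $\delta_n$ to each of the sums in (R2) and (R3). These rules then follow, since $\sum\delta_n=\delta/2$.

\subsection{Reflexive spaces}

\begin{proof}[Proof of Theorem \ref{thm:reflexive}]
Choose $\delta$ with $9\delta\leq\epsilon$. There is one requirement for each pair $(e,K)$ with $K\geq1$ an integer. Here $e$ indexes a possibly partial algorithm for approximating the vectors $T\mathbf e_k\in X$. The requirement is to ensure that $e$ does not define an operator $T$ such that $\norm T\leq K$ and $\sigma_e(Tf^{-1})$ has a point of modulus greater than $1/K$.

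\smallskip\noindent\emph{Parameters.} Suppose this is requirement $n$. Put $G=4K^2$ and $\kappa=6$. Let $\mathcal A=\{\lambda:1/K\leq|\lambda|\leq3K\}$. Fix a finite ordered set $\Lambda$ of rational points of $\mathcal A$, the \emph{labels}, such that every $\lambda'\in\mathcal A$ has a label $\lambda$ with $|\lambda/\lambda'-1|<\delta_n/(2\kappa)$. Put
\[
\theta=\frac{\delta_n}{2\,\#\Lambda},\qquad M=\frac{3\kappa G}{\theta},\qquad\beta=\frac{\theta}{3\kappa M},\qquad\eta=\frac{\theta}{6\kappa MG}.
\]
Call $y$ \emph{normalized} if $\frac12\leq N(y)\leq1$.

\smallskip\noindent\emph{Seeds.} Let $t<s$ be the latest mark. The requirement is ready at stage $s$ if $s$ steps of search find a normalized rational $y\in F_t\cap V_s$ and a rational $\lambda'\in\mathcal A$ with
\begin{equation}\label{eq:seed}
\norm{Ty-\lambda'f_sy}<\frac{2^{-t}}{48K}.
\end{equation}
Its action begins as follows. It chooses a label $\lambda$ for $\lambda'$ and a functional $\phi$ as in \eqref{eq:functional}. It then makes the \emph{tuning move} $B_s=(\lambda/\lambda'-1)\phi\otimes y$, with base $t$. Now $\lambda'f_sy=\lambda f_{s+1}y$. We call $y$ a \emph{seed} with label $\lambda$ and base $t$.

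Each label has its own process, which runs the procedure $\Make(G)$ defined below. The new seed is handed to the process for $\lambda$, and the processes for later labels start afresh. The action continues until the process for $\lambda$ needs another seed. If that process finishes instead, the requirement stops acting until it is restarted.

\smallskip\noindent\emph{The procedure.} For rational $g\geq1$, a call of $\Make(g)$ returns a normalized rational combination of seeds. The \emph{base} of the call, and of the returned vector, is the base of its first seed. The call $\Make(1)$ waits for the next seed and returns it. For $g>1$ the call proceeds as follows.

\begin{enumerate}
\item Suppose it is the $k$th in the current chain of nested calls. The $j$th call, $j<k$, has a weight $\epsilon_j$. Let $E_j$ be the span of the vectors returned to the $j$th call so far. Compute $m_k$ as in \eqref{eq:m}. Choose a rational weight $\epsilon_k$ between $(\beta-m_k)/4$ and $(\beta-m_k)/2$. If it exceeds $g-1$, replace it by $g-1$.
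\item Call $\Make(g/(1+\epsilon_k))$ repeatedly, obtaining $y_1,y_2,\ldots$, until some sum $\sum\pm y_j$ has norm greater than $1/\eta$. Rescale that sum to a normalized $v=\sum c_jy_j$. Then $|c_j|\leq\eta$.
\item Call $\Make(g/(1+\epsilon_k))$ once more, obtaining $w$.
\item Let $t<t'$ be the bases of $v$ and $w$, that is, of $y_1$ and $w$. By \eqref{eq:functional}, choose $\psi$ and $\phi$ of norm less than $\kappa$ as in Lemma \ref{lm:merge}, with $\psi|_{V_{t'}}=0$ and $\phi|_{V_t}=0$. Taking $\epsilon_k$ for the $\epsilon$ of that lemma, make the move $B$ with base $t'$, and then the move $B'$ with base $t$. Return a normalized multiple of $v+w/M$.
\end{enumerate}

In step (1) we have $m_k<\beta$ by induction, because $m_{k+1}\leq m_k+\epsilon_k$. The number $m_k$ is computable, since by the Hahn--Banach theorem it depends only on the current space $V_s$. When calls are opened one inside another with nothing yet returned, $m_k$ stays constant. So such a descent reaches $\Make(1)$ in finitely many steps, and every action is finite.

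A vector with base $t$ lies in $F_t$, and all vectors returned before its first seed lie in $V_t$. So by \eqref{eq:monotone}, the seeds of a process form a monotone basic sequence. So do nonzero combinations of successive groups of them.

\smallskip\noindent\emph{The rules are obeyed.} Consider a move with base $u$ made at stage $s$, and another move at a stage in $(u,s)$. The second move does not belong to an earlier requirement or to an earlier label, since either would have caused a restart. If it belongs to a later requirement, that requirement started at or after $u$. If it belongs to a later label, that process was restarted when the seed with base $u$ arrived. Otherwise it is a tuning move, or a move of the same call or one of its subcalls. In each case its base is at least $u$. So the intervals are nested or disjoint.

Now fix $r$ and a requirement $n<r$; the others contribute nothing. Let $(t,t']$ be its period containing $r$. Earlier periods are irrelevant to (R2) and (R3). A tuning move or a call with base at least $t'$ contributes nothing either: the bases of its moves are at least $r$, and their ranges lie in $F_r$. This leaves at most one tuning move, which contributes at most $\delta_n/2$, and for each label the finite chain of calls that are waiting during this period. In particular, only finitely many intervals contain $r$.

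Let $\epsilon_k$ and $E_k$ be the data of one such chain. Then $\sum\epsilon_k\leq\prod(1+\epsilon_k)=G$. By step (1), for $|\xi|\leq N$,
\begin{equation}\label{eq:chain}
\sum_k\epsilon_k\norm{\xi|_{E_k}}\leq\beta+\eta G.
\end{equation}
Consider the two moves $B,B'$ of the $k$th call, should it make them. We have $\norm{\xi B'}\leq\kappa\epsilon_k/M$ and $\norm{\xi B}\leq\kappa M\epsilon_k|\xi(v)|$.

For (R2), the move $B$ counts only if its base is less than $r$. In that case step (2) was completed before this period, so $v\in E_k$.

For (R3), let $\xi\in\Xi_r$. Either $v\in E_k$ again, or $v=v'+c_jy_j+v''$. Here $v'\in E_k$, the vector $y_j$ is the one being produced during this period, and $v''\in F_r$ comes from later subcalls. By monotonicity $N(v')\leq1$, and $\xi(v'')=0$.

In both cases $|\xi(v)|\leq\|\xi|_{E_k}\|+\eta$. By \eqref{eq:chain}, the chain contributes at most
\[
\kappa M(\beta+2\eta G)+\kappa G/M=\theta.
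\]
Summing over the labels, the requirement contributes at most $\delta_n$. So Lemma \ref{lm:copy} applies, however often the requirements act. In particular, $Y$ is reflexive.

\smallskip\noindent\emph{Each requirement acts finitely often.} Suppose $n$ is the least requirement that acts infinitely often. Let $\lambda$ be the first label that it uses infinitely often. The process for $\lambda$ is eventually never restarted and receives infinitely many seeds, yet it never finishes.

Every call of $\Make(1)$ in this process returns. By Lemma \ref{lm:spread}, no call completes infinitely many subcalls. So a call that never returns has a subcall that never returns, and there is an infinite chain of nested calls. No weight in this chain was replaced by $g-1$, since the next call would then be $\Make(1)$. Lemma \ref{lm:weights} gives $\sum\epsilon_k=\infty$. This contradicts $\prod(1+\epsilon_k)\leq G$.

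\smallskip\noindent\emph{Each requirement is met.} Suppose $e$ defines $T$, that $\norm T\leq K$, and that a point $\lambda_0\in\sigma_e(Tf^{-1})$ of maximal modulus has $|\lambda_0|>1/K$. Note that $|\lambda_0|\leq2K$. Consider the requirement after its last start.

It cannot wait forever for a seed. For, let $t$ be its last mark. By (F3), $T-\lambda_0f$ is not bounded below on the closure of $F_t$. So there are rational $y$ and $\lambda'$ that satisfy \eqref{eq:seed} with $f$ in place of $f_s$. Since $f_sy=fy$ for large $s$, the search would succeed.

So the process for some label $\lambda$ finishes. Define a linear map $T'$ on the span of its seeds by setting $T'y=\lambda f_{s+1}y$ for a seed $y$ tuned at stage $s$. The seeds have distinct bases. So \eqref{eq:coef} and \eqref{eq:seed} give
\begin{equation}\label{eq:error}
\norm{Ty-T'y}\leq\frac{N(y)}{6K}
\end{equation}
on this span.

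We claim that a vector $y$ returned by $\Make(g)$ satisfies
\begin{equation}\label{eq:eigen}
T'y=g\lambda f_sy
\end{equation}
from the time it is returned until the calling procedure makes its own moves. This holds for seeds when they are returned. It persists, because each intervening move has a base $u$ with $y\in V_u$. In step (4), it therefore holds for $v+w/M$ with $g/(1+\epsilon_k)$ in place of $g$. By Lemma \ref{lm:merge}, the two moves divide the image of this vector under $f_s$ by $1+\epsilon_k$. The claim follows by induction.

For the vector $y$ returned by $\Make(G)$, \eqref{eq:equiv}, \eqref{eq:error}, and \eqref{eq:eigen} yield
\[
\norm{Ty}\geq\frac{G|\lambda|}{2}N(y)-\frac{N(y)}{6K}>KN(y).
\]
This contradicts $\norm T\leq K$. So every requirement is met, and the theorem follows by taking $K$ large.
\end{proof}

\subsection{Real scalars}\label{subsec:real}

Lemma \ref{lm:copy} holds unchanged over the reals. Complexify $V$ and $X$, using the norm
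\[
\norm{x+ix'}=\sup_{\norm{\xi}\leq1}|\xi(x)+i\xi(x')|.
\]
Real operators keep their norms, and \eqref{eq:equiv} and \eqref{eq:monotone} persist.

We use two requirements for each $(e,K)$. The first is as above, with real seeds and real labels. It handles the case in which $\lambda_0$ is real.

The second handles the case $|\operatorname{Im}\lambda_0|>1/K$. It uses complex seeds, and it restricts $\mathcal A$ to the points with $|\operatorname{Im}\lambda|\geq1/K$. Each move $\phi\otimes w$ is replaced by the real move $\phi\otimes w+\bar\phi\otimes\bar w$. A functional chosen for a vector $y$ must now vanish on $\bar y$ as well, and the functional $\phi$ in step (4) must also vanish on $\bar w$. The new moves then act on seeds, and on the vectors of Lemma \ref{lm:merge}, exactly as the old ones did.

It remains to bound these functionals. Suppose $\norm T\leq K$. Each normalized vector $y$ for which a functional is needed satisfies $\norm{Ty-\mu f_sy}\leq N(y)/(6K)$ at some stage $s$, where $|\operatorname{Im}\mu|\geq1/K$ and $|\mu|\leq3KG$. Let $|\zeta|\leq2$, and apply $T-\bar\mu f_s$ to $y-\zeta\bar y$. The result is within $N(y)/(2K)$ of $(\mu-\bar\mu)f_sy$, which has norm at least $N(y)/K$. Hence
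\[
N(y-\zeta\bar y)\geq\frac{N(y)}{8K^2G}.
\]
This also holds for $|\zeta|>2$, by the triangle inequality. By \eqref{eq:monotone}, the distance from $y$ to the subspace on which the functional must vanish is at least $1/(32K^2G)$.

The requirement can effectively verify either that this distance is less than $1/(32K^2G)$ or that it exceeds $1/(33K^2G)$. In the first case it is met and stops. In the second it finds a functional of norm less than $33K^2G$. Each move now has two terms, so we take $\kappa=66K^2G$. The rest of the proof is unchanged, with Lemmas \ref{lm:weights} and \ref{lm:spread} applied to the complexification of $Y$.

\subsection{Spaces that absorb $\ell^1$ or $c_0$}

\begin{proof}[Proof of Theorem \ref{thm:absorb}]
We may assume $X$ has a computable presentation, and we fix one. In the $\ell^1$ case let $W=L^1[0,1]$, and let $W_n$ be its subspace of dyadic step functions of order $n$. In the $c_0$ case let $W=C(2^\N)$, and let $W_n$ consist of the functions that depend only on the first $n$ coordinates. Put $W_\infty=W$.

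Let $P(i,e)$ say that $i$ indexes a computable presentation, and that $e$ codes a bound together with mutually inverse computable operators between this presentation and $X$ that obey the bound. This predicate is $\Pi^0_2$. So there are numbers $n(i,e)\in\N\cup\{\infty\}$, uniformly computably approximable from below, such that $n(i,e)=\infty$ if and only if $P(i,e)$.

Let $Z_i$ be the $\ell^1$-sum, respectively the $c_0$-sum, of the spaces $W_{n(i,e)}$ for $e\in\N$. Enumerating generators gives a computable presentation of $X\oplus_1Z_i$, uniformly in $i$. By the recursion theorem, there is an $i$ that indexes this presentation.

If every $n(i,e)$ were finite, then $Z_i$ would be isometric to $\ell^1$, respectively $c_0$. So $X\oplus_1Z_i$ would be isomorphic to $X$, and categoricity would give an $e$ with $P(i,e)$, a contradiction. Hence $n(i,e)=\infty$ for some $e$. Then $P(i,e)$ holds, so $X$ is isomorphic to $X\oplus_1Z_i$. This space has $W$ as a summand, and the sum of the remaining summands has a computable presentation.
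\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:octa}]
Let $X=X_1\oplus_1W$. The space $W$ contains a computable sequence $(z_k)$ equivalent to the unit vector basis of $\ell^2$ or of $c_0$: take the Rademacher functions, or the indicators of disjoint clopen sets. So there is a constant $C$ such that $\|\sum_{j\leq J}a_j\|\leq C\sqrt J$ for all successive blocks $a_j$ of $(z_k)$ of norm at most $1$.

We build $Y$ as in Subsections \ref{subsec:copy} and \ref{subsec:priority}. Requirement $n=(e,K)$ ensures that $e$ does not define an operator $T:X\to Y$ with $\norm{x}/K\leq N(Tx)\leq K\norm{x}$ for all $x$. Put $\epsilon=\delta_n/(24K)$, and fix $J$ with $J\epsilon/2>1+KC\sqrt J$. The requirement performs at most $J$ rounds, starting from $S_0=0$.

Let $t$ be the latest mark in round $j$. The requirement searches for a rational block $a_j$ of $(z_k)$ that follows the earlier blocks, and for rational $b_j,w\in F_t\cap V_s$, such that
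\[
\norm{a_j}<1,\qquad N(Ta_j-b_j)<2^{-j},\qquad N(b_j)>\frac1{2K},\qquad N(w)<2,
\]
\[
|S_{j-1}+b_j+\epsilon w|_s>|S_{j-1}|_s+\epsilon/2.
\]
It chooses $\phi$ for $b_j$ as in \eqref{eq:functional}, makes the move $B_s=(I+\epsilon\phi\otimes w)^{-1}-I$ with base $t$, and puts $S_j=S_{j-1}+b_j$.

The operator $B_s$ is a multiple of $\phi\otimes w$, and $\norm{B_s}\leq24K\epsilon=\delta_n$. Its interval is a single period, and its range lies in $F_t$. So the rules are obeyed. Each requirement acts finitely often.

Suppose $e$ defines such an operator $T$, and consider the requirement after its last start. Every search succeeds. Indeed, some block $a$ of norm $3/4$, following the earlier blocks, has $Ta$ in the closure of $F_t$. By convexity we can choose the sign of $a$ so that $\norm{f(S_{j-1}+Ta)}\geq\norm{fS_{j-1}}$. Lemma \ref{lm:octa} then supplies $w$. All the required inequalities are strict, so they hold for rational approximations at all large stages.

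Since $S_{j-1}\in V_t$, the move in round $j$ gives $|S_j|_{s+1}>|S_{j-1}|_s+\epsilon/2$. The value $|S_j|_{s+1}$ does not change before the move of the next round. Hence $N(S_J)\geq J\epsilon/2$. But
\[
N(S_J)\leq1+K\Big\|\sum_{j\leq J}a_j\Big\|\leq1+KC\sqrt J,
\]
a contradiction. So $Y$ is isomorphic to $X$, but no computable operator embeds $X$ isomorphically into $Y$.
\end{proof}

\section{Computable dimension and relative computable categoricity}\label{sec:relative}

\begin{proof}[Proof of Theorem \ref{thm:dimension}]
Build copies $Y^0,Y^1,\ldots$ in parallel by Lemma \ref{lm:copy}, with norms $N^i$ and maps $f^i_s$. Use a single priority list, with requirements $(i,j,e,K)$ for $i\neq j$. Such a requirement concerns an operator $T:Y^i\to Y^j$ and makes moves in $Y^i$ only. In place of \eqref{eq:seed}, it searches also for a rational $z\in V_s$ with
\[
N^j(Ty-z)+\big\|f^j_sz-\lambda'f^i_sy\big\|<\frac{2^{-t}}{48K}.
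\]
Its action restarts all later requirements. So $f^j_sz=f^jz$, unless the requirement is itself restarted. Thus, after its last start, it satisfies \eqref{eq:seed} for the operator $f^jT:Y^i\to X$. Conversely, the search succeeds whenever \eqref{eq:seed} can be satisfied with the limit maps.

The proof of Theorem \ref{thm:reflexive} now shows that $\sigma_e(f^jT(f^i)^{-1})=\{0\}$ for every computable bounded $T:Y^i\to Y^j$. By (F3), no such $T$ is an isomorphism.
\end{proof}

All the proofs relativize, and every separable space has a presentation computable in some oracle. So no amount of additional information restores categoricity.

\begin{theorem}
Let $X$ be separable and satisfy the hypotheses of Theorem \ref{thm:main}.  If $A$ computes a presentation of $X$, then $A$ computes two presentations of spaces isomorphic to $X$ between which it computes no isomorphism.
\end{theorem}

\section{Conclusion}\label{sec:conclusion}

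We have classified the Banach spaces that are computably categorical up to isomorphism within the reflexive spaces, the Banach lattices, and the other classes of Corollary \ref{cor:classes}.

We have not done so for all Banach spaces. By Theorem \ref{thm:main}, an infinite-dimensional example would be nonreflexive and would contain neither $c_0$ nor a complemented copy of $\ell^1$. Such spaces exist; James's space and the Bourgain--Delbaen spaces are examples. In a space without $c_0$, the only step in the proof of Theorem \ref{thm:reflexive} that can fail is Lemma \ref{lm:weights}, which needs bounded basic sequences to be weakly null. We therefore ask: is any infinite-dimensional Banach space computably categorical up to isomorphism?

\end{document}
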